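\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Qlbar}{\overline{\QQ}_\ell}
\newcommand{\Elog}{E^{\rm log}}
\newcommand{\Hlog}{H_{\rm log}}
\newcommand{\lkah}[1]{\Omega^{\rm log}_{#1}}
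\newcommand{\kvar}[1]{K_0({\rm Var}_{#1})}
\newcommand{\klog}{K_0({\rm LogSch}_{\CC})}
\newcommand{\Bitt}{{\rm Bitt}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\tr}{tr}

\title{Log Hodge numbers and $K$-equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $K$-equivalent smooth varieties, proper or not, have the same Betti numbers in any characteristic. Over $\CC$ they have isomorphic mixed Hodge structures in each degree, with arbitrary compatible coefficients.

Kontsevich's theorem therefore holds for the individual log Hodge numbers, even though these are not functions on the log Grothendieck ring. We also answer a question of Gross, Herr, Holmes, Spelier and Vogel about Bittner's presentation.
\end{abstract}

\maketitle

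\section{Introduction}

In what follows we
\begin{itemize}
\item Attach log Hodge numbers to every log scheme over $\CC$, and show that they are additive relative to a fixed base.
\item Prove that each of them is invariant under $K$-equivalence. This is a case of a general theorem on the cohomology of $K$-equivalent varieties which need not be proper.
\item Show that the log Bittner group is not generated by constant log schemes.
\end{itemize}

\subsubsection*{Overview}

A \emph{$K$-equivalence} between smooth varieties $X,X'$ is a pair of proper birational morphisms
\begin{equation}\label{eqn:Keq}
X \overset{f}{\longleftarrow} W \overset{f'}{\longrightarrow} X'
\end{equation}
such that $f^*\omega_X=f'^*\omega_{X'}$ as sheaves of rational top forms on the variety $W$. If $X$ and $X'$ are proper over $\CC$, they have the same Betti numbers \cite{Bat,Wang} and the same Hodge numbers \cite{Kon,DL}. Recent work extends this to integral cohomology in the projective case \cite{SS} and to irregular Hodge numbers \cite{Qin}. In characteristic $p$, the Hodge numbers of projective varieties are treated in \cite{ASS} under a resolution hypothesis.

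The classical proof has two steps. Motivic integration equates the Hodge--Deligne polynomials of $X$ and $X'$. Purity then recovers each cohomology group from this alternating sum. For open varieties the second step fails.

Log schemes have the same difficulty. Gross, Herr, Holmes, Spelier and Vogel \cite{GHHSV} introduced the log Grothendieck ring $\klog$ to study the numbers $\dim H^q(\wedge^p\lkah{X})$. They proved that the sums $\chi(\wedge^p\lkah{X})$ extend to this ring, while the separate terms do not. In fact two log smooth projective surfaces can have the same class and different log Hodge numbers (Example~\ref{ex:sameclass}). So no identity in $\klog$ can prove that log Hodge numbers agree. We show that they nevertheless agree under $K$-equivalence.

\subsection{Invariance under $K$-equivalence}

Given \eqref{eqn:Keq} over $\CC$, let
\[
R=\{(\alpha,\alpha')\in H^*(X,\QQ)\times H^*(X',\QQ) : f^*\alpha=f'^*\alpha'\}
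\]
be the ring of common classes. Our main result makes no properness assumption on $X$ or $X'$.

\begin{theorem}[Theorems~\ref{thm:main}, \ref{thm:charp}]\label{intro:main}
Let \eqref{eqn:Keq} be a $K$-equivalence over an algebraically closed field $k$.
\begin{enumerate}
\item Suppose $k=\CC$. Let $\cF,\cF'$ be bounded complexes of mixed Hodge modules on $X,X'$ with $f^*\cF\simeq f'^*\cF'$. There is an $R$-linear isomorphism of graded mixed Hodge structures
\[H^*(X,\cF)\simeq H^*(X',\cF').\]
\item Suppose $k=\CC$. If $\cF,\cF'$ are instead constructible complexes of abelian groups with $f^*\cF\simeq f'^*\cF'$, then $H^n(X,\cF)\simeq H^n(X',\cF')$ for each $n$.
\item For any $k$ and any prime $\ell$ invertible in $k$, the varieties $X$ and $X'$ have the same $\ell$-adic Betti numbers.
\end{enumerate}
\end{theorem}

Part (3) does not assume resolution of singularities. Over $\overline{\FF}_p$ it too holds with arbitrary compatible coefficients.

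Besides the proper case, one other case is standard. If $X$ and $X'$ are proper over a common base, their direct images to that base can be compared by relative motivic integration and the decomposition theorem. A general $K$-equivalence does not come with such a base, and we have not found Theorem~\ref{intro:main} in the literature even for constant coefficients.

A log structure is a particular system of coefficients. For any log scheme $X$ over $\CC$, the cohomology $\Hlog^n(X)$ of the Kato--Nakayama space carries a mixed Hodge structure (Section~\ref{sec:logcoh}). Set
\[
h^{p,q}_{\rm log}(X)=\dim\gr_F^p\Hlog^{p+q}(X),\qquad \Elog(X)=\sum h^{p,q}_{\rm log}(X)\,u^pv^q.
\]
For $X$ proper and log smooth, these are the numbers $\dim H^q(\wedge^p\lkah{X})$ of \cite{GHHSV}.

\begin{corollary}[Corollary~\ref{cor:log}]\label{intro:log}
Log schemes $X,X'$ over $\CC$ have the same log Hodge numbers in either of the following cases.
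\begin{enumerate}
\item They are log smooth, and their interiors are $K$-equivalent.
\item Their underlying schemes are smooth and joined by a $K$-equivalence \eqref{eqn:Keq}, and the two log structures pulled back to $W$ are isomorphic.
\end{enumerate}
\end{corollary}

The reason is that log Hodge numbers are motivic in a relative sense.

\begin{proposition}[Proposition~\ref{prop:relative}]
For each log scheme $X$ there is a unique homomorphism
$\kvar{X^\circ}\to\ZZ[u^{\pm1},v^{\pm1}]$
sending $[Y]$ to $\Elog(Y)$ whenever $Y\to X$ is strict and proper and $Y^\circ$ is smooth.
\end{proposition}

These measures are compatible with strict proper maps of the base, but not with open immersions. That is why they do not assemble into a function on $\klog$. A $K$-equivalence involves only proper maps, so the measures for $X$ and $X'$ can be compared on $W$.

The same measures settle the question in the last remark of \cite[\S3]{GHHSV}. There, $\Bitt$ is the group of log schemes with smooth projective underlying scheme, modulo log blowups and Bittner's relations. The authors ask whether it equals the subgroup $\Bitt'$ generated by constant log schemes.

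\begin{theorem}[Theorem~\ref{thm:bitt}]
The quotient $\Bitt/\Bitt'$ has infinite rank. The natural map $\Bitt'\to\klog$ is not injective.
\end{theorem}

\subsubsection*{Sources and limits}

The tools are established ones. What we add is a choice of measure that records ordinary cohomology degree by degree over a non-proper base. Measures valued in Grothendieck groups of additive categories go back to \cite{GS,Eke}, and are applied to $K$-equivalence in \cite{SS,ASS}. Comparing stringy classes by weak factorization is the method of \cite{BL,Alu}. Volumes over local fields are used as in \cite{Bat,Wang}. Shuklin \cite{Shu} has already attached a motive to every log scheme, so we claim no novelty for the existence of a Hodge structure on $\Hlog^*(X)$.

Our isomorphisms come from cancellation and are not canonical. We do not obtain isomorphisms of Chow motives. We also do not reach coherent Hodge numbers in characteristic $p$, so the hypothesis of \cite{ASS} is not removed.

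\subsection{Conventions}

We work over $\CC$ until Section~\ref{sec:charp}. Schemes are separated and of finite type, and varieties are integral. Log schemes are fine and saturated, and $X^\circ$ is the underlying scheme of $X$. The \emph{interior} of $X$ is the open set where the log structure is trivial. Following \cite{GHHSV}, $(Y,Q)$ is the scheme $Y$ with constant log structure given by a sharp monoid $Q$, and $P=(\Spec\CC,\NN)$.

Functors on sheaves are derived. We use Saito's mixed Hodge modules \cite{Sai}, and $\one_S$ denotes the constant object on $S$. The group $\kvar{S}$ is a module over $\ZZ[\LL]$, where $\LL=[\Aff^1]$.

\section{Log cohomology}\label{sec:logcoh}

We need the Hodge structure on log cohomology to come from a complex on $X^\circ$.

Let $\cL$ be Olsson's stack of fine and saturated log structures over $\CC$ \cite{Ols}. A log scheme $X$ amounts to a map $x\colon X^\circ\to\cL$, and $X$ is log smooth exactly when $x$ is smooth. The toric varieties $A_Q=\Spec\CC[Q]$ form a smooth cover of $\cL$. The trivial log structure gives an open point $j\colon\Spec\CC\to\cL$, whose preimage in $A_Q$ is the torus. Mixed Hodge modules and their operations extend to algebraic stacks by \cite{Tub}.

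\begin{definition}
Put $J_X=x^*j_*\one\in D^b\MHM(X^\circ)$ and $\Hlog^n(X)=H^n(X^\circ,J_X)$.
\end{definition}

Write $\varepsilon\colon X^{KN}\to X(\CC)$ for the Kato--Nakayama space \cite{KN}.

\begin{proposition}\label{prop:J}
\leavevmode
\begin{enumerate}
\item If $g\colon Y\to X$ is strict, then $J_Y\simeq g^*J_X$.
\item If $X$ is log smooth with interior $j\colon U\to X$, then $J_X\simeq j_*\one_U$.
\item The rational complex underlying $J_X$ is $\varepsilon_*\QQ$.
\item If $\pi\colon\widetilde X\to X$ is a log blowup, then $J_X\simeq\pi_*J_{\widetilde X}$.
\item If $X=(Y,Q)$ with $Q$ of rank $r$, then $J_X$ is constant with value $R\Gamma(\GG_m^r,\QQ)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is the definition, and (2) is smooth base change.

The map $\varepsilon$ is proper and commutes with strict base change. Hence the complexes $\varepsilon_*\QQ$ are pulled back from a single complex on $\cL$. Restriction to the open point maps this complex to $j_*\QQ$. The map is an isomorphism on each $A_Q$, since $A_Q^{KN}$ is a topological manifold with boundary whose interior is the torus. This proves (3).

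For (4), let $\cL'$ be the stack of log structures equipped with a coherent ideal having nonempty stalks. It is \'etale over $\cL$. The universal log blowup of $\cL'$ is log smooth, proper over $\cL'$, and an isomorphism over the open point. So (4) holds for it by (2). The map $\pi$ is a strict base change of this one, and proper base change applies.

For (5), use (1) to reduce to the vertex of $A_Q$. A one-parameter subgroup contracts $A_Q$ to the vertex, so the stalk of $j_*\one$ there is the cohomology of the torus.
\end{proof}

Recall that $\klog$ is spanned by the classes $[Y]P^r$ with $Y$ an ordinary scheme, and that $P^2=(1-\LL)P$ \cite[Theorem~2.1]{GHHSV}. The invariant $\overline t_1$ of \cite{GHHSV} sends $[Y]P^r$ to $e(Y)(u,-1)(1+u)^r$. Here $e$ is the additive extension of $\sum h^{p,q}u^pv^q$.

\begin{corollary}\label{cor:compare}
Let $X$ be a proper log scheme.
\begin{enumerate}
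\item If $X$ is log smooth, then $h^{p,q}_{\rm log}(X)=\dim H^q(\wedge^p\lkah{X})$.
\item In general, $\Elog(X)(u,-1)=\overline t_1([X])$.
\end{enumerate}
\end{corollary}

\begin{proof}
For an s.n.c.\ pair, (1) is Deligne's description of the Hodge filtration of the interior \cite{Del}. A log smooth $X$ has a log blowup $\pi\colon\widetilde X\to X$ which is an s.n.c.\ pair \cite{Niz}. Locally $\pi$ is a smooth base change of a toric modification. Thus $\pi_*\OO=\OO$ and $\pi^*\lkah{X}=\lkah{\widetilde X}$, and neither side of (1) changes.

For (2), the polynomial $\sum(-1)^{n-p}\dim\gr^p_FH^n_c(X^\circ,J_X)\,u^p$ is defined on $\klog$ by Proposition~\ref{prop:J}(1),(4). It agrees with $\overline t_1$ on $[Y]P^r$ by Proposition~\ref{prop:J}(5).
\end{proof}

\begin{example}\label{ex:sameclass}
Let $X_1$ be $\PP^2$ with a line as boundary. Let $X_2$ be obtained from $\PP^1\times\PP^1$, with boundary $(\{0,\infty\}\times\PP^1)\cup(\PP^1\times\{\infty\})$, by blowing up an interior point. Then
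\[
[X_2]=\LL^2+(3\LL-1)P+2P^2=\LL^2+(\LL+1)P=[X_1].
\]
The interiors are $\Aff^2$ and a one-point blowup of $\GG_m\times\Aff^1$. Hence $\Elog(X_1)=1$, whereas $\Elog(X_2)=1+u+uv$.
\end{example}

\section{The relative log Hodge map}\label{sec:relative}

For an additive category $\cC$, let $K^\oplus(\cC)$ be the group generated by isomorphism classes of objects, with relations $[A\oplus B]=[A]+[B]$. Let $D(S)$ denote either $D^b\MHM(S)$ or the category of bounded, algebraically constructible complexes of $\Lambda$-modules on $S(\CC)$, where $\Lambda$ is $\ZZ$ or a field.

We use the relative form of Bittner's theorem \cite[Theorem~5.1]{Bit}. It says that $\kvar{S}$ is generated by schemes $Y$ smooth over $\CC$ and proper over $S$. The relations are $[\varnothing]=0$ and
\begin{equation}\label{eqn:bittner}
[B]-[E]=[Y]-[Z],
\end{equation}
where $B$ is the blowup of $Y$ in a smooth closed subscheme $Z$, with exceptional divisor $E$.

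\begin{lemma}\label{lem:split}
There is a homomorphism $\kvar{S}\to K^\oplus(D(S))$ sending each generator $g\colon Y\to S$ to $[g_*\one_Y]$. It takes multiplication by $\LL$ to the operation $(-1)[-2]$.
\end{lemma}

\begin{proof}
Let $b,i,e$ be the maps from $B,Z,E$ to $Y$. There is an exact triangle
\[
\one_Y\longrightarrow b_*\one_B\oplus i_*\one_Z\longrightarrow e_*\one_E\overset{+1}{\longrightarrow}.
\]
Since $B$ and $Y$ are smooth, duality turns $\one_Y\to b_*\one_B$ into a map $b_*\one_B\to\one_Y$. The composite is a locally constant scalar, equal to $1$ away from $Z$. We may assume that $Z$ contains no component of $Y$, so the composite is the identity. The triangle therefore splits, and pushing forward to $S$ gives \eqref{eqn:bittner}. The last assertion follows by considering $Y\times\PP^1$.
\end{proof}

Fix $\cF\in D(S)$. The functor $H^*(S,-\otimes\cF)$ is additive, and by the projection formula it sends $g_*\one_Y$ to $H^*(Y,g^*\cF)$. Regard it as taking values in an additive category $\cC$, such as graded mixed Hodge structures. We obtain a homomorphism
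\begin{equation}\label{eqn:mu}
\mu_\cF\colon\kvar{S}\longrightarrow K^\oplus(\cC),\qquad [Y]\longmapsto[H^*(Y,g^*\cF)].
\end{equation}
The displayed formula is asserted only for $Y$ smooth over $\CC$ and proper over $S$.

\begin{proposition}\label{prop:relative}
For a log scheme $X$, there is a unique homomorphism $\kvar{X^\circ}\to\ZZ[u^{\pm1},v^{\pm1}]$ which takes the value $\Elog(Y)$ on every strict proper $Y\to X$ with $Y^\circ$ smooth.
\end{proposition}

\begin{proof}
Take $\cF=J_X$ in \eqref{eqn:mu}, use Proposition~\ref{prop:J}(1), and pass to Hodge numbers. Uniqueness holds because such $Y$ generate the group.
\end{proof}

\subsection{The log Bittner group}

The group $\Bitt$ of \cite{GHHSV} is generated by log schemes with smooth projective underlying scheme. Its relations are $[\varnothing]=0$, invariance under log blowups, and \eqref{eqn:bittner} with all log structures pulled back from $Y$. The subgroup $\Bitt'$ is generated by those of the form $(Y,Q)$.

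\begin{theorem}\label{thm:bitt}
\leavevmode
\begin{enumerate}
\item The Hodge numbers of each $\Hlog^n$ are well-defined homomorphisms on $\Bitt$.
\item Give $\PP^n$ the log structure of a hyperplane. These log schemes, for $n\geq1$, are linearly independent in $\Bitt/\Bitt'$.
\item The natural map $\Bitt'\to\klog$ is not injective.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), log blowups are handled by Proposition~\ref{prop:J}(4). Relation \eqref{eqn:bittner} is handled by \eqref{eqn:mu} with $S=Y^\circ$ and $\cF=J_Y$.

For (2), we compare two homomorphisms $\Bitt\to\ZZ[t^{\pm1}]$. The first exists by (1):
\[
\theta(X)=\sum_{n,w}(-1)^{w-n}\dim\gr^W_w\Hlog^n(X)\,t^{2n-w}.
\]
The second, $\theta_0(X)$, is the virtual Poincar\'e polynomial of the interior of $X$. It factors through $\klog$, since log blowups do not change the interior.

Let $X=(Y,Q)$ with $Y$ smooth and projective. If $Q=0$, both invariants equal the Poincar\'e polynomial of $Y$. If $Q\neq0$, the interior is empty. In that case $\theta(X)=0$ as well, because each factor $\GG_m$ in Proposition~\ref{prop:J}(5) contributes $1-1$. So $\theta-\theta_0$ vanishes on $\Bitt'$. On $\PP^n$ with a hyperplane it takes the value $1-t^{2n}$, and these polynomials are independent.

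For (3), the element $[(\Spec\CC,\NN^2)]+[(\PP^1,\NN)]-2[P]$ of $\Bitt'$ maps to $P^2+(\LL-1)P=0$. Its $\Elog$-polynomial is
\[
(1+u)^2+(1+uv)(1+u)-2(1+u)=u(1+u)(1+v)\neq0.\qedhere
\]
\end{proof}

Part (3) corrects the identification of $\Bitt'$ with $\klog$ that is sketched in the same remark of \cite{GHHSV}. The theorems of that paper do not depend on it.

\section{$K$-equivalence}\label{sec:Keq}

\subsection{A relation over the common model}

Let $\mathcal T\subseteq\ZZ[\LL]$ be the multiplicative set generated by the classes $[\PP^a]$. For $a\geq1$ put
\[
w_a=\frac1{[\PP^{a-1}]}=\frac{\LL-1}{\LL^a-1}\in\mathcal T^{-1}\ZZ[\LL].
\]
Fix a smooth variety $X$. A \emph{model} is an s.n.c.\ pair $(V,\bigcup E_i)$ with a proper birational map $V\to X$, such that $K_{V/X}=\sum(a_i-1)E_i$. The $a_i$ are positive integers. Write $E_I^*$ for the set of points lying on exactly the components indexed by $I$, and put
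\[
\st(V)=\sum_I[E_I^*]\prod_{i\in I}w_{a_i}\qquad\in\mathcal T^{-1}\kvar{V}.
\]
Since $w_1=1$, components with $a_i=1$ do not affect this class.

The next lemma is the usual change of variables formula. We include a proof because we need it over $X$ and without completion.

\begin{lemma}\label{lem:st}
For every model $V$, the image of $\st(V)$ in $\mathcal T^{-1}\kvar{X}$ is $[X]$.
\end{lemma}

\begin{proof}
Call a blowup \emph{admissible} if its center $C$ is smooth and has normal crossings with the boundary. We first show that admissible blowups preserve the image of $\st$.

Suppose $C$ has codimension $r$ and is contained in exactly $E_1,\dots,E_m$. The exceptional divisor has $a_0=r-m+a_1+\dots+a_m$. The other boundary components contribute the same factor before and after the blowup. Over each stratum of $C$, the exceptional divisor is Zariski locally a product with $\PP^{r-1}$, on which $E_1,\dots,E_m$ cut out coordinate hyperplanes.

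Let $\Sigma$ be the sum of the strata of this $\PP^{r-1}$, weighted by products of $w_{a_1},\dots,w_{a_m}$. We compute it on the punctured affine cone, using $\LL-1+w_a=\LL^aw_a$:
\[
(\LL-1)\Sigma=\LL^{r-m}\prod_{i=1}^m(\LL-1+w_{a_i})-\prod_{i=1}^mw_{a_i}=(\LL^{a_0}-1)\prod_{i=1}^mw_{a_i}.
\]
This is an identity in the domain $\mathcal T^{-1}\ZZ[\LL]$. It gives $w_{a_0}\Sigma=\prod_{i=1}^m w_{a_i}$, as required.

Now choose a dense open $U\subseteq X$ over which $V\to X$ is an isomorphism and the boundary of $V$ is empty. By Hironaka's theorem, there are sequences of admissible blowups $V_1\to V$ and $X_1\to X$, with centers outside $U$, after which the complements of $U$ are s.n.c.\ divisors. The modification $V_1\to X$ is dominated by the blowup of an ideal cosupported outside $U$ \cite{RG}. After principalizing this ideal, we may assume that $X_1\dashrightarrow V_1$ is a morphism. It is projective because $X_1\to X$ is.

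Weak factorization \cite{AKMW,AT} applies to a projective birational morphism of s.n.c.\ pairs which restricts to an isomorphism of interiors. It factors the morphism into admissible blowups and their inverses, with centers in the boundary and with all intermediate varieties projective over the target. Apply this to $X_1\to V_1$. It follows that $V$, $V_1$, $X_1$ and $X$ give the same class, and $\st(X)=[X]$.
\end{proof}

\begin{proposition}\label{prop:relation}
For any $K$-equivalence \eqref{eqn:Keq} there are $T\in\mathcal T$ and smooth schemes $A,B$, proper over $W$, such that
\[
T\cdot[X]=[A]-[B]\ \text{ in }\kvar{X},\qquad T\cdot[X']=[A]-[B]\ \text{ in }\kvar{X'}.
\]
\end{proposition}

\begin{proof}
Replace $W$ by a resolution on which $K_{W/X}=K_{W/X'}$ has s.n.c.\ support. It is a model over both $X$ and $X'$, with the same class $\st(W)$. Write $\st(W)=\sigma/T_0$ with $\sigma\in\kvar{W}$ and $T_0\in\mathcal T$. By Lemma~\ref{lem:st}, some $T_1\in\mathcal T$ annihilates both $T_0[X]-\sigma\in\kvar{X}$ and $T_0[X']-\sigma\in\kvar{X'}$. Put $T=T_0T_1$, and use Bittner's generators over $W$ to write $T_1\sigma=[A]-[B]$.
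\end{proof}

\subsection{Cancellation}

\begin{theorem}\label{thm:main}
Let \eqref{eqn:Keq} be a $K$-equivalence. Let $\cF\in D(X)$ and $\cF'\in D(X')$ satisfy $f^*\cF\simeq f'^*\cF'$. Then
\[H^*(X,\cF)\simeq H^*(X',\cF').\]
For mixed Hodge modules, this is an isomorphism of graded $R$-modules in the category of mixed Hodge structures. For constructible complexes, it is an isomorphism of graded $\Lambda$-modules.
\end{theorem}

\begin{proof}
In the first case, $R$ is a graded algebra in mixed Hodge structures. Let $\cC$ be the category of finite-dimensional graded $R$-modules in mixed Hodge structures. It is abelian and its objects have finite length. In the second case, let $\cC$ be the category of finitely generated graded $\Lambda$-modules. In both cases every object is uniquely a finite sum of indecomposables. So $K^\oplus(\cC)$ is free on the indecomposables, and objects with the same class are isomorphic.

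Let $\LL$ act on $K^\oplus(\cC)$ by $(-1)[-2]$. We claim that every $T\in\mathcal T$ acts injectively. Given a nonzero element $\xi$, choose an indecomposable occurring in $\xi$ whose lowest nonzero degree is as small as possible. The polynomial $T$ has constant term $1$, and $\LL$ raises degrees. Hence this indecomposable has the same nonzero coefficient in $T\xi$.

The ring $R$ acts on the cohomology of any complex on $X$ through $H^*(X,\QQ)$, and likewise on $X'$. So in both cases \eqref{eqn:mu} gives $\ZZ[\LL]$-linear maps
\[
\mu_\cF\colon\kvar{X}\to K^\oplus(\cC),\qquad\mu_{\cF'}\colon\kvar{X'}\to K^\oplus(\cC).
\]
Let $g\colon Y\to W$ be proper with $Y$ smooth. Then $Y$ is proper over both $X$ and $X'$, and
\[
\mu_\cF([Y])=[H^*(Y,g^*f^*\cF)]=[H^*(Y,g^*f'^*\cF')]=\mu_{\cF'}([Y]).
\]
The two $R$-module structures agree, because the two maps $R\to H^*(W,\QQ)$ do.

Apply this to the schemes $A,B$ of Proposition~\ref{prop:relation}. We get $T\mu_\cF([X])=T\mu_{\cF'}([X'])$, and therefore $\mu_\cF([X])=\mu_{\cF'}([X'])$. Since $X$ and $X'$ are smooth, these are the classes of $H^*(X,\cF)$ and $H^*(X',\cF')$.
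\end{proof}

\subsection{Consequences for log schemes}

\begin{corollary}\label{cor:log}
In both cases of Corollary~\ref{intro:log}, there are isomorphisms of mixed Hodge structures $\Hlog^n(X)\simeq\Hlog^n(X')$ for all $n$. In particular $h^{p,q}_{\rm log}(X)=h^{p,q}_{\rm log}(X')$.
\end{corollary}

\begin{proof}
In case (1), Proposition~\ref{prop:J}(2) identifies log cohomology with the cohomology of the interior. Apply Theorem~\ref{thm:main} to the interiors, with constant coefficients. In case (2), Proposition~\ref{prop:J}(1) gives $f^*J_X\simeq f'^*J_{X'}$. Apply Theorem~\ref{thm:main} to $J_X$ and $J_{X'}$.
\end{proof}

\begin{example}
Let $(X,D)$ and $(X',D')$ be proper s.n.c.\ pairs with a common modification $W$. Suppose that $f^*(K_X+D)=f'^*(K_{X'}+D')$, and that $D$ and $D'$ have the same set-theoretic preimage in $W$. The interiors are then $K$-equivalent. By Corollaries~\ref{cor:compare} and~\ref{cor:log},
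\[
\dim H^q(X,\Omega^p_X(\log D))=\dim H^q(X',\Omega^p_{X'}(\log D'))\qquad\text{for all }p,q.
\]
\end{example}

\begin{example}
Let $X,X'$ be $K$-equivalent smooth projective varieties. The canonical bundle with its zero section defines a rank-one log structure on each. The Kato--Nakayama spaces are the circle bundles of $\omega_X$ and $\omega_{X'}$, and case (2) shows that they have isomorphic rational cohomology.

The $R$-linearity gives more, since $(c_1(X),c_1(X'))\in R$. For all $m,p,q$, the map
\[c_1^m\colon H^{p,q}\to H^{p+m,q+m}\]
has the same rank on $X$ as on $X'$.
\end{example}

\section{Positive characteristic}\label{sec:charp}

Here neither Bittner's theorem nor weak factorization is available. We replace the first by the decomposition theorem, and the second by volumes of sets of arcs. The variety $W$ may be singular.

\begin{theorem}\label{thm:charp}
Let \eqref{eqn:Keq} be a $K$-equivalence over an algebraically closed field $k$ in which $\ell$ is invertible.
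\begin{enumerate}
\item Suppose $k=\overline{\FF}_p$. If $\cF\in D^b_c(X,\Qlbar)$ and $\cF'\in D^b_c(X',\Qlbar)$ satisfy $f^*\cF\simeq f'^*\cF'$, then $\dim H^i(X,\cF)=\dim H^i(X',\cF')$ for all $i$.
\item For any $k$, we have $\dim H^i(X,\QQ_\ell)=\dim H^i(X',\QQ_\ell)$ for all $i$.
\end{enumerate}
\end{theorem}

Let $S$ be a scheme over a finite field $\FF$ with algebraic closure $k$. Write $K(S)$ for the Grothendieck group of mixed $\Qlbar$-complexes on $S$. It is free on the simple mixed perverse sheaves. We use the following facts from \cite[\S\S5.1, 5.3, 5.4]{BBD}.
\begin{itemize}
\item Simple mixed perverse sheaves are pure, and proper pushforward preserves purity and weight.
\item If $A$ has weights $\leq w$, then ${}^pH^jA$ has weights $\leq w+j$. If $A$ is pure of weight $w$, then ${}^pH^jA$ is pure of weight $w+j$.
\item Over $k$, a pure complex is the direct sum of its shifted perverse cohomology sheaves, and these are semisimple.
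\end{itemize}

Fix $\cF\in D^b_c(S_k,\Qlbar)$, which need not descend to $\FF$. Define $\beta_\cF\colon K(S)\to\ZZ[t^{\pm1}]$ on a simple perverse sheaf $A$ of weight $w$ by
\begin{equation}\label{eqn:beta}
\beta_\cF([A])=(-t)^w\sum_i\dim H^i(S_k,A\otimes\cF)\,t^i.
\end{equation}

\begin{lemma}\label{lem:beta}
Formula \eqref{eqn:beta} holds for every pure complex $A$ of weight $w$. If $g\colon S'\to S$ is proper, then $\beta_\cF\circ g_*=\beta_{g^*\cF}$.
\end{lemma}

\begin{proof}
Write $b(A)$ for the sum in \eqref{eqn:beta}. Over $k$, a pure perverse sheaf is the direct sum of its constituents, so the formula holds for it. For a pure complex we then have
\[
\beta_\cF([A])=\sum_j(-1)^j(-t)^{w+j}\,b({}^pH^jA)=(-t)^w\sum_jt^j\,b({}^pH^jA)=(-t)^w\,b(A).
\]
For the second claim, apply this to $g_*A$ with $A$ simple perverse on $S'$, and use the projection formula.
\end{proof}

Fix an embedding $\Qlbar\subseteq\CC$. A class $\alpha\in K(S)$ has a Frobenius trace $\tr_\alpha(s)$ at each $s\in S(\FF')$, for each finite extension $\FF'/\FF$.

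\begin{lemma}\label{lem:small}
There is a constant $c$, depending only on $S$ and $\cF$, with the following property. Let $\alpha\in K(S)$ and $a\in\ZZ$. If for some $C$ we have $|\tr_\alpha(s)|\leq C|\FF'|^{a/2}$ for all $\FF'$ and all $s\in S(\FF')$, then $\beta_\cF(\alpha)$ has degree at most $a+c$.
\end{lemma}

\begin{proof}
Write $\alpha=\sum\alpha_b$, where $\alpha_b$ is a combination of punctually pure sheaves of weight $b$. Apply the bound to all powers of Frobenius at a given point. It shows that the eigenvalues of weight greater than $a$ cancel there. So $\alpha_b$ has zero trace function for $b>a$. Trace functions determine classes in $K(S)$ \cite[Th\'eor\`eme~1.1.2]{Lau}, hence these $\alpha_b$ vanish.

A punctually pure sheaf of weight $b\leq a$ lies in perverse degrees at most $\dim S$. Its simple perverse constituents $A$ thus have weight at most $a+\dim S$. Suppose $\cF$ lies in ordinary degrees $\leq c_0$. Then so does $A\otimes\cF$, and its cohomology vanishes above degree $c_0+2\dim S$. Take $c=c_0+3\dim S$.
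\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:charp}]
We begin with (1). Let $n=\dim X$. By \cite{RG}, there are nonzero ideals $I\subseteq\OO_X$ and $I'\subseteq\OO_{X'}$ whose blowups dominate $W$. Descend these varieties, ideals and maps to a finite field $\FF$. Choose $N\geq1$ bounding the orders of $I$ and $I'$ at all closed points.

\emph{A volume function on $W$.} Let $\FF'/\FF$ be finite and put $O=\FF'[[z]]$. Local generators of $\omega_X$ define a measure on $X(O)$. Normalize it so that the arcs centered at any point of $X(\FF')$ have volume $1$, and do the same for $X'$.

Arcs lying in a proper closed subscheme form a null set. Outside such sets, the valuative criterion identifies $X(O)$, $W(O)$ and $X'(O)$. The ratio of local generators of $\omega_X$ and $\omega_{X'}$ is a unit on $W$, so this identification preserves the measures. For $y\in W(\FF')$, let $v(y)$ be the volume of the set of arcs whose lift to $W$ is centered at $y$. It may be computed on either $X$ or $X'$.

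\emph{Arcs of high contact.} We claim that for each $m$ there is a constant $C_m$ with the following property. For every $\FF'$ and $x\in X(\FF')$, the arcs centered at $x$ along which $I$ has order greater than $m$ have volume at most
\begin{equation}\label{eqn:error}
C_m|\FF'|^{-\lfloor m/N\rfloor}.
\end{equation}
The condition depends only on the $m$-jet. It cuts out a closed subset of the $nm$-dimensional space of $m$-jets at $x$, and these subsets form a family of finite type over $X$. So it suffices to show that they have codimension at least $\lfloor m/N\rfloor$.

Work over $k$ in general formal coordinates $x_1,\dots,x_n$ at $x$. By Weierstrass preparation, the completion of $I$ contains a monic polynomial in $x_1$ of degree at most $N$. Fix polynomial representatives for the jets of $x_2,\dots,x_n$. Order greater than $m$ forces $x_1(z)$ to agree with one of the roots to order greater than $m/N$. This leaves finitely many choices for the coefficients of $z,\dots,z^{\lfloor m/N\rfloor}$ in $x_1(z)$, and proves the claim.

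\emph{Approximating $v$ by sheaves.} For $e\leq m$, let $S_{m,e}$ be the reduced scheme of $m$-jets of $X$ along which $I$ has order exactly $e$. The coefficients of $z^e$ in local generators of $I$ define a morphism from $S_{m,e}$ to the blowup of $I$, and hence a morphism $g_{m,e}\colon S_{m,e}\to W$. It sends the jet of an arc to the center of the lifted arc. Put
\[
\alpha_m=\sum_{e=0}^m\bigl[(g_{m,e})_!\Qlbar(nm)\bigr]\in K(W).
\]
By the trace formula, $\tr_{\alpha_m}(y)$ is the volume of the arcs counted by $v(y)$ along which $I$ has order at most $m$. Therefore \eqref{eqn:error} bounds both $v-\tr_{\alpha_m}$ on $W$ and $1-\tr_{f_*\alpha_m}$ on $X$.

Define $\alpha'_m\in K(W)$ in the same way from $X'$ and $I'$. After enlarging $C_m$, the quantity \eqref{eqn:error} bounds the trace functions of all three classes
\[
[\one_X]-f_*\alpha_m,\qquad\alpha_m-\alpha'_m,\qquad f'_*\alpha'_m-[\one_{X'}].
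\]

\emph{Conclusion.} Lemma~\ref{lem:beta} gives $\beta_\cF\circ f_*=\beta_{f^*\cF}=\beta_{\cF'}\circ f'_*$. Apply Lemma~\ref{lem:small} to the three classes and add the results. We find that
\[
\beta_\cF([\one_X])-\beta_{\cF'}([\one_{X'}])
\]
has degree at most $c-2\lfloor m/N\rfloor$, with $c$ independent of $m$. As $m$ is arbitrary, this Laurent polynomial is zero. The complexes $\one_X$ and $\one_{X'}$ are pure of weight $0$, because $X$ and $X'$ are smooth. By Lemma~\ref{lem:beta}, the two terms are the Poincar\'e polynomials of $H^*(X,\cF)$ and $H^*(X',\cF')$. This proves (1).

For (2), spread the diagram out over an integral scheme of finite type over $\ZZ[1/\ell]$. After shrinking the base, every geometric fiber is a $K$-equivalence of smooth varieties, and the compactly supported cohomology sheaves of both families are lisse. By Poincar\'e duality, the Betti numbers of the fibers are then constant. Apply (1) at a closed point, with constant coefficients.
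\end{proof}

\begin{thebibliography}{GHHSV}

\bibitem[AKMW]{AKMW} D.~Abramovich, K.~Karu, K.~Matsuki and J.~W{\l}odarczyk, \emph{Torification and factorization of birational maps}, J. Amer. Math. Soc. 15 (2002).

\bibitem[AT]{AT} D.~Abramovich and M.~Temkin, \emph{Functorial factorization of birational maps for qe schemes in characteristic 0}, Algebra Number Theory 13 (2019).

\bibitem[Alu]{Alu} P.~Aluffi, \emph{Modification systems and integration in their Chow groups}, Selecta Math. 11 (2005).

\bibitem[AnSS]{ASS} T.~Annala, M.~Satriano and E.~Sundbo, \emph{Grothendieck ring of varieties and at-the-characteristic numerical invariants}, arXiv:2610.02690.

\bibitem[Bat]{Bat} V.~Batyrev, \emph{Birational Calabi--Yau $n$-folds have equal Betti numbers}, in New trends in algebraic geometry, Cambridge Univ. Press, 1999.

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

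\bibitem[Bit]{Bit} F.~Bittner, \emph{The universal Euler characteristic for varieties of characteristic zero}, Compos. Math. 140 (2004).

\bibitem[BL]{BL} L.~Borisov and A.~Libgober, \emph{Elliptic genera of singular varieties}, Duke Math. J. 116 (2003).

\bibitem[Del]{Del} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).

\bibitem[DL]{DL} J.~Denef and F.~Loeser, \emph{Germs of arcs on singular algebraic varieties and motivic integration}, Invent. Math. 135 (1999).

\bibitem[Eke]{Eke} T.~Ekedahl, \emph{The Grothendieck group of algebraic stacks}, arXiv:0903.3143.

\bibitem[GS]{GS} H.~Gillet and C.~Soul\'e, \emph{Descent, motives and $K$-theory}, J. Reine Angew. Math. 478 (1996).

\bibitem[GHHSV]{GHHSV} A.~Gross, L.~Herr, D.~Holmes, P.~Spelier and J.~Vogel, \emph{The log Grothendieck ring of varieties}, arXiv:2412.07715.

\bibitem[KN]{KN} K.~Kato and C.~Nakayama, \emph{Log Betti cohomology, log \'etale cohomology, and log de Rham cohomology of log schemes over $\CC$}, Kodai Math. J. 22 (1999).

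\bibitem[Kon]{Kon} M.~Kontsevich, lecture at Orsay, December 1995.

\bibitem[Lau]{Lau} G.~Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES 65 (1987).

\bibitem[Niz]{Niz} W.~Nizio{\l}, \emph{Toric singularities: log-blow-ups and global resolutions}, J. Algebraic Geom. 15 (2006).

\bibitem[Ols]{Ols} M.~Olsson, \emph{Logarithmic geometry and algebraic stacks}, Ann. Sci. \'Ec. Norm. Sup\'er. 36 (2003).

\bibitem[Qin]{Qin} Y.~Qin, \emph{On the invariance of irregular Hodge numbers under crepant birational equivalences}, arXiv:2607.12531.

\bibitem[RG]{RG} M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971).

\bibitem[Sai]{Sai} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990).

\bibitem[SS]{SS} M.~Satriano and E.~Sundbo, \emph{$K$-equivalence and integral cohomology}, arXiv:2601.22085.

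\bibitem[Shu]{Shu} G.~Shuklin, \emph{A Voevodsky motive associated to a log scheme}, arXiv:2209.03720.

\bibitem[Tub]{Tub} S.~Tubach, \emph{Mixed Hodge modules on stacks}, Forum Math. Sigma 13 (2025).

\bibitem[Wan]{Wang} C.-L.~Wang, \emph{On the topology of birational minimal models}, J. Differential Geom. 50 (1998).

\end{thebibliography}

\end{document}
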